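\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\fA}{\mathfrak A}
\newcommand{\one}{\mathbf 1}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\tx}{\tilde x}
\newcommand{\ty}{\tilde y}
\newcommand{\tz}{\tilde z}
\newcommand{\tp}{\tilde p}
\newcommand{\tih}{\tilde h}
\newcommand{\tom}{\tilde\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\jap}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Span}{Span}
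\DeclareMathOperator*{\slim}{s-lim}

\begin{document}

\title[Convergence of two-particle detectors]{A short proof of the convergence of two-particle Araki--Haag detectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dybalski and G\'erard showed that, in a massive Haag--Kastler theory, a product of two Araki--Haag detectors with disjoint velocity supports converges strongly on all states from a suitable spectral subspace. They also showed that the ranges of the limits span the two-particle scattering states in this subspace. We give a short proof of both statements under the original hypotheses. The two-particle wave function of an arbitrary state is split into two parts according to one component of the relative velocity. Duhamel's formula is applied from $t=+\infty$ to one part and from $t=0$ to the other. Besides the Haag--Ruelle theorem, which defines the scattering states, the main tools are non-stationary phase and the Schur test.
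\end{abstract}

\maketitle

\section{Introduction}

A basic task of scattering theory is to decide which states of a quantum system look like configurations of particles at large times. For Schr\"odinger operators this is well understood \cite{En78,SiSo87,Gr90,De93}. In local relativistic quantum field theory it is largely open, but one can ask whether the observables that count particles have limits on arbitrary states. Dybalski and G\'erard \cite{DG14a} gave a positive answer for coincidence arrangements of two counters. The purpose of this paper is to give an elementary proof of their results, which are restated in Theorems~\ref{main} and~\ref{complete} below.

The counters in question were introduced by Araki and Haag \cite{AH67}. They have the form
\begin{equation}\label{detector}
C_{i,t}:=\int h_i\Big(\frac xt\Big)(B_i^*B_i)(t,x)\,dx ,
\end{equation}
where $B_i$ is an almost local operator that lowers the energy and $h_i\in C_0^\infty(\R^d)$ selects velocities. Araki and Haag proved convergence on a domain of Haag--Ruelle scattering states. A uniform bound due to Buchholz \cite{Bu90} extends this to all scattering states of bounded energy. The theorem of \cite{DG14a} needs no such information about the state. If $h_1,h_2$ have disjoint supports and the energy-momentum transfers of $B_1,B_2$ are matched to a set $\Delta$, then $C_{1,t}C_{2,t}$ converges strongly on the whole spectral subspace of $\Delta$. The proof combines Buchholz's bound, a large velocity estimate, a convex Graf function vanishing near the diagonal, a phase-space propagation estimate and pseudo-differential calculus.

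Later work has gone in three directions. In \cite{DG14b} (see also \cite{Dy14}) a new propagation estimate handles any number of detectors, which must however be localized in phase space. Dybalski \cite{Dy18} replaced propagation estimates by a compactness argument, written out for spin systems and applicable also to quantum field theory. It requires that $\supp h_i$ contain the velocities of the particles created by $B_i^*$, and that these supports have disjoint convex hulls. Kruse \cite{Kr24} used Mourre theory to treat even a single detector, on states from the absolutely continuous part of the energy-momentum spectrum. Because of their additional assumptions, none of these results contains the theorem of \cite{DG14a}.

Here is an outline of our argument. As in \cite{DG14a}, the problem is reduced to the study of the wave function
\[
F_t(x_1,x_2):=(\Omega|B_2(t,x_2)B_1(t,x_1)\Psi).
\]
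It solves the free two-particle equation with a source,
\[
\partial_tF_t=-\ii\big(\omega(D_{x_1})+\omega(D_{x_2})\big)F_t+R_t,\qquad \omega(p)=\sqrt{p^2+m^2},
\]
and by locality $R_t$ decays rapidly away from the diagonal $x_1=x_2$. In the interaction picture $F_t$ converges \emph{weakly}, simply because its scalar products with product wave packets are given by Haag--Ruelle approximants. After subtracting a free solution we may assume that the weak limit is zero. It remains to show that $F_t$ tends to zero \emph{in norm} in the region seen by the detectors. In each of finitely many pieces of that region, some component of $x_1-x_2$ is at least $3\eps t$. Consider the same component of the relative velocity.
\begin{itemize}
\item If it exceeds $\eps$, the two particles will never meet in the future. We integrate the equation from $t$ to $+\infty$, where the boundary term vanishes by weak convergence.
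\item If it is below $2\eps$, the two particles cannot have met since time zero. We integrate from $0$ to $t$. The initial datum moves too slowly to reach the region.
\end{itemize}
In both cases the source contributes $O(t^{-\infty})$ by non-stationary phase. This one step replaces all the propagation estimates. It also gives a formula for the limit, from which the statement about ranges follows quickly.

Several of the ideas are borrowed. The reduction to $F_t$ and its evolution equation are due to Dybalski and G\'erard \cite{DG14a}, and we reprove them in the form we need. Propagating one part of a state forward and the other backward in time is the method of Enss \cite{En78}; see \cite{Si79} for general dispersion relations and \cite{BM22} for interactions concentrated near a subspace. The closest precursor for detectors is \cite{Dy18}, which already combines weak convergence with an integration from $t$ to $+\infty$. It is suggested there that Mourre theory may be needed to relax the assumption on $\supp h_i$. Our contribution is the observation that, for two detectors, the elementary splitting above removes all such assumptions. We claim nothing for three or more detectors, where one pair of particles may have met in the past while another is about to meet.

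Section~\ref{framework} contains the setting and the statements, and Section~\ref{preparations} collects the tools. In Section~\ref{reduction} we pass from the detectors to $F_t$. The key estimate is proved in Section~\ref{source}, and the result on ranges in Section~\ref{ranges}.

\section{Framework and results}\label{framework}

The assumptions and definitions in this section are those of \cite{DG14a}.

\subsection{Nets of local observables}

Let $\cO\mapsto\fA(\cO)\subset B(\cH)$ be an isotonous net of von Neumann algebras over the open bounded regions of $\R^{1+d}$, and let $\fA$ be the $C^*$-algebra it generates. Algebras of space-like separated regions commute. The translations act through a strongly continuous unitary group $U(t,x)=\e^{\ii(tH-x\cdot P)}$, with $U(t,x)\fA(\cO)U(t,x)^*=\fA(\cO+(t,x))$. We put $B(t,x):=U(t,x)BU(t,x)^*$ and $B(x):=B(0,x)$.

We write $\Sp U$ for the joint spectrum of $(H,P)$ and $\one_\Delta(U)$ for its spectral projections. Let
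\[
H_m:=\{(E,p): E=\sqrt{p^2+m^2}\},\qquad G_\mu:=\{(E,p):E\ge\sqrt{p^2+\mu^2}\}.
\]
We assume that, for some $0<m<\mu\le 2m$,
\[
\Sp U=\{0\}\cup H_m\cup G_\mu,\qquad \one_{\{0\}}(U)=|\Omega\rangle\langle\Omega|,
\]
where the unit vector $\Omega$ is cyclic for $\fA$.

\subsection{Classes of observables}

An operator $B\in\fA$ is \emph{almost local} if it can be approximated in norm, with error $O(r^{-N})$ for every $N$, by operators localized in the double cone of radius $r$ about the origin. This property is preserved by taking adjoints and by smearing with Schwartz functions. By locality, any two almost local operators satisfy
\begin{equation}\label{comm}
\|[A(t,x),B(t,y)]\|\le C_N(1+|x-y|)^{-N}\quad\text{for all }N,
\end{equation}
with $C_N$ independent of $t,x,y$.

The \emph{energy-momentum transfer} of $B$ is the support of the distribution
\[
\widehat B(E,p):=(2\pi)^{-(1+d)/2}\int\e^{-\ii(Et-p\cdot x)}B(t,x)\,dt\,dx .
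\]
It is invariant under translations of $B$, and it changes sign when $B$ is replaced by $B^*$. For Borel sets $\Delta$ one has the standard relation \cite{Ar82}
\begin{equation}\label{transfer}
B\,\one_\Delta(U)\cH\subset\one_{\overline{\Delta+\supp\widehat B}}(U)\cH .
\end{equation}

\begin{definition}
$\cL_0$ is the space of all $B\in\fA$ such that $\supp\widehat B$ is compact and disjoint from the cone $\{E\ge|p|\}$, the map $(t,x)\mapsto B(t,x)$ is smooth in norm, and $B$ and all its derivatives are almost local.
\end{definition}

By \eqref{transfer}, $B\Omega=0$ for every $B\in\cL_0$.

\subsection{Results}

\begin{definition}
Let $\Delta\subset\R^{1+d}$ be open and bounded. A pair $B_1,B_2\in\cL_0$ is \emph{$\Delta$-admissible} if
\begin{align}
(-\supp\widehat B_i)\cap\Sp U&\subset H_m,\qquad i=1,2,\label{adm1}\\
-(\supp\widehat B_1+\supp\widehat B_2)&\subset\Delta,\label{adm2}\\
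(\overline\Delta+\supp\widehat B_1+\supp\widehat B_2)\cap\Sp U&\subset\{0\}.\label{adm3}
\end{align}
\end{definition}

Let $\cH_2^+$ be the space of outgoing two-particle scattering states, recalled in Subsection~\ref{HRsec}. The following two statements are Theorems~2.6 and~2.7 of \cite{DG14a}.

\begin{theorem}\label{main}
Let $\Delta\subset G_{2m}$ be open and bounded, with $(\overline\Delta-\overline\Delta)\cap\Sp U=\{0\}$. Let $(B_1,B_2)$ be $\Delta$-admissible, let $h_1,h_2\in C_0^\infty(\R^d)$ have disjoint supports, and define $C_{i,t}$ by \eqref{detector}. Then
\[
Q_2^+(\Delta):=\slim_{t\to\infty}C_{1,t}C_{2,t}\one_\Delta(U)
\]
exists, and its range is contained in $\one_\Delta(U)\cH_2^+$.
\end{theorem}

\begin{proof}
By Lemma~\ref{equation} and Theorem~\ref{key}, the hypothesis of Theorem~\ref{conditional} holds for every $\Psi\in\cH$. Hence the limit exists and is given by \eqref{formula}. The claim about the range then follows from Lemma~\ref{W}.
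\end{proof}

\begin{theorem}\label{complete}
Let $\Delta$ be as in Theorem~\ref{main}. Let $\alpha=(B_1,B_2,h_1,h_2)$ run over all quadruples allowed there, and denote the corresponding limits by $Q^+_{2,\alpha}(\Delta)$. Then
\[
\one_\Delta(U)\cH_2^+=\overline{\Span}\,\bigcup_\alpha\Ran Q_{2,\alpha}^+(\Delta).
\]
\end{theorem}

The proof is in Section~\ref{ranges}.

\section{Preparations}\label{preparations}

\subsection{Notation}

Points of $\R^{2d}$ are written $\tx=(x_1,x_2)$, $\tp=(p_1,p_2)$, and so on. We set
\[
\jap x:=(1+|x|^2)^{1/2},\qquad D:=-\ii\nabla,\qquad \tom(\tp):=\omega(p_1)+\omega(p_2).
\]
The Fourier transform on $\R^n$ is $\widehat f(p)=(2\pi)^{-n/2}\int\e^{-\ii p\cdot x}f(x)dx$. Scalar products are antilinear in the first argument. For a function $\tih$ on $\R^{2d}$ we denote by $\tih_t$ the operator of multiplication by $\tih(\tx/t)$. The symbol $O(t^{-\infty})$ means $O(t^{-N})$ for every $N$.

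\subsection{The free evolution}

We need two standard facts. For $\chi\in C_0^\infty(\R^{2d})$ let
\begin{equation}\label{kernel}
K_s(\tz):=(2\pi)^{-2d}\int\e^{\ii(\tz\cdot\tp-s\tom(\tp))}\chi(\tp)\,d\tp ,
\end{equation}
so that $K_s\in\cS(\R^{2d})$ and $K_s*u=\chi(D)\e^{-\ii s\tom(D)}u$.

\begin{lemma}\label{free}
\textup{(1)} If $\tih\in C_0^\infty(\R^{2d})$, then
\[
\slim_{t\to\infty}\e^{\ii t\tom(D)}\tih_t\,\e^{-\ii t\tom(D)}=\tih(\nabla\tom(D)).
\]
\textup{(2)} If $V$ is a compact neighbourhood of $\nabla\tom(\supp\chi)$, then for every $N$
\[
|K_s(\tz)|\le C_N\jap{\dist(\tz,sV)}^{-N},\qquad s\in\R,\ \tz\in\R^{2d}.
\]
\end{lemma}

\begin{proof}
(1) By Fourier inversion and dominated convergence it suffices to consider $\tih(\tx)=\e^{\ii\xi\cdot\tx}$. The operator on the left is then $\e^{\ii\xi\cdot\tx/t}\,\e^{\ii t(\tom(D+\xi/t)-\tom(D))}$. Its two unitary factors tend strongly to $\one$ and to $\e^{\ii\xi\cdot\nabla\tom(D)}$.

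(2) For $\tz\notin sV$, non-stationary phase gives $|K_s(\tz)|\le C_N(1+|s|+|\tz|)^{-N}$ \cite[Thm.~XI.14 and its Corollary]{RS3}, and $\dist(\tz,sV)\le|\tz|+C|s|$. For $\tz\in sV$ use $|K_s(\tz)|\le\|\chi\|_1$.
\end{proof}

\subsection{Haag--Ruelle scattering states}\label{HRsec}

Put $\cH_m:=\one_{H_m}(U)\cH$ and $\Psi_1\otimes_{\rm s}\Psi_2:=2^{-1/2}(\Psi_1\otimes\Psi_2+\Psi_2\otimes\Psi_1)$. We quote the two-particle case of the classical theorem of Haag and Ruelle \cite{Ha58,Ru62}. See \cite{Ar99} for a textbook account and \cite[Sect.~6]{DG14b} for the present setting.

\begin{theorem}[Haag--Ruelle]\label{HR}
There is an isometry $W_2^+:\cH_m\otimes_{\rm s}\cH_m\to\cH$, intertwining $U\otimes U$ with $U$, with the following property. Let $B_1,B_2\in\cL_0$ satisfy \eqref{adm1}, let $\widehat f_1,\widehat f_2\in C_0^\infty(\R^d)$ have disjoint supports, and put $f_{i,t}:=\e^{-\ii t\omega(D)}f_i$. Then
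\begin{equation}\label{HRlimit}
\lim_{t\to\infty}\int f_{1,t}(x_1)f_{2,t}(x_2)B_1^*(t,x_1)B_2^*(t,x_2)\Omega\,d\tx=W_2^+(\Psi_1\otimes_{\rm s}\Psi_2),
\end{equation}
where $\Psi_i:=(2\pi)^{d/2}\widehat f_i(P)B_i^*\Omega$.
\end{theorem}

By definition, $\cH_2^+:=\Ran W_2^+$. This subspace is closed and $U$-invariant, so $\one_\Delta(U)\cH_2^+=\cH_2^+\cap\one_\Delta(U)\cH$.

\subsection{The auxiliary maps $J$ and $W$}

Fix a $\Delta$-admissible pair $(B_1,B_2)$ and set
\[
\Phi(\tx):=B_1^*(x_1)B_2^*(x_2)\Omega,\qquad Jf:=\int f(\tx)\Phi(\tx)\,d\tx\quad(f\in L^1\cap L^2).
\]
By \eqref{transfer} and \eqref{adm2},
\begin{equation}\label{inDelta}
\one_\Delta(U)\Phi(\tx)=\Phi(\tx).
\end{equation}
The next bound is known. It follows, for instance, from \cite{Bu90}, but a direct proof is short.

\begin{lemma}\label{J}
$J$ extends to a bounded operator $L^2(\R^{2d})\to\cH$, whose adjoint is $(J^*\Psi)(\tx)=(\Phi(\tx)|\Psi)$.
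\end{lemma}

\begin{proof}
We have $\|Jf\|^2=\iint\overline{f(\tx)}\,\Gamma(\tx,\ty)f(\ty)\,d\tx\,d\ty$, with the Hermitian kernel
\[
\Gamma(\tx,\ty)=(\Omega|B_2(x_2)B_1(x_1)B_1^*(y_1)B_2^*(y_2)\Omega).
\]
Let $r_i:=\min(|x_i-y_1|,|x_i-y_2|)$. Commute either $B_1(x_1)$ or $B_2(x_2)$ to the right until it annihilates $\Omega$. By \eqref{comm} this gives, respectively,
\[
|\Gamma|\le C_N\jap{r_1}^{-N},\qquad|\Gamma|\le C_N\big(\jap{x_1-x_2}^{-N}+\jap{r_2}^{-N}\big).
\]
Since $r_2\le r_1+|x_1-x_2|$, one of $r_1$ and $|x_1-x_2|$ is at least $r_2/2$. In either case $|\Gamma|\le C_N'\jap{r_2}^{-N}$. Taking the geometric mean with the first bound, we get $|\Gamma|\le C\jap{r_1}^{-d-1}\jap{r_2}^{-d-1}$. Thus $\sup_{\ty}\int|\Gamma(\tx,\ty)|d\tx<\infty$, and the Schur test applies. The formula for $J^*$ is immediate.
\end{proof}

\begin{lemma}\label{W}
The operators $S_t:=\e^{\ii tH}J\e^{-\ii t\tom(D)}$ have a strong limit $W$ as $t\to\infty$, and $\Ran W\subset\one_\Delta(U)\cH_2^+$.
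\end{lemma}

\begin{proof}
For $f_1,f_2$ as in Theorem~\ref{HR}, the vector $S_t(f_1\otimes f_2)$ is the integral in \eqref{HRlimit}, so it converges to an element of $\cH_2^+$. Such products are total in $L^2(\R^{2d})$, because $\{p_1=p_2\}$ is a null set. Since $\|S_t\|=\|J\|$, the limit $W$ exists and has range in $\cH_2^+$. Finally, $\one_\Delta(U)S_t=S_t$ by \eqref{inDelta}.
\end{proof}

\section{Reduction to a two-body problem}\label{reduction}

In this section $\Delta,B_i,h_i$ are as in Theorem~\ref{main}, and $\tih(\tx):=h_1(x_1)h_2(x_2)$. For $\Psi\in\cH$ define $F_t:=J^*\e^{-\ii tH}\Psi\in L^2(\R^{2d})$, that is,
\begin{equation}\label{F}
F_t(\tx)=(\Omega|B_2(t,x_2)B_1(t,x_1)\Psi).
\end{equation}

\begin{theorem}\label{conditional}
Suppose that $\|\tih_t(F_t-\e^{-\ii t\tom(D)}W^*\Psi)\|_2\to0$ as $t\to\infty$. Then
\begin{equation}\label{formula}
\lim_{t\to\infty}C_{1,t}C_{2,t}\one_\Delta(U)\Psi=W\,\tih(\nabla\tom(D))\,W^*\Psi .
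\end{equation}
\end{theorem}

\begin{proof}
The support of $\tih(\cdot/t)$ has volume $O(t^{2d})$, and on it $|x_1-x_2|\ge ct$ for some $c>0$. Therefore \eqref{comm} gives, in operator norm,
\[
\e^{-\ii tH}C_{1,t}C_{2,t}\e^{\ii tH}=\int\tih(\tx/t)\,B_1^*(x_1)B_2^*(x_2)B_2(x_2)B_1(x_1)\,d\tx+O(t^{-\infty}).
\]
By \eqref{transfer} and \eqref{adm3}, the range of $B_2(x_2)B_1(x_1)\one_\Delta(U)$ lies in $\mathbb C\Omega$. Together with \eqref{inDelta}, this shows that
\[
B_1^*(x_1)B_2^*(x_2)B_2(x_2)B_1(x_1)\one_\Delta(U)=|\Phi(\tx)\rangle\langle\Phi(\tx)| .
\]
Using this and then the hypothesis, we obtain
\begin{align*}
C_{1,t}C_{2,t}\one_\Delta(U)\Psi&=\e^{\ii tH}J\tih_tF_t+o(1)\\
&=S_t\big(\e^{\ii t\tom(D)}\tih_t\,\e^{-\ii t\tom(D)}\big)W^*\Psi+o(1).
\end{align*}
Now apply Lemmas~\ref{free}(1) and~\ref{W}.
\end{proof}

The hypothesis of Theorem~\ref{conditional} will be deduced from the following three properties of $F_t$.

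\begin{lemma}\label{equation}
\leavevmode
\begin{enumerate}
\item The map $t\mapsto F_t\in L^2(\R^{2d})$ is $C^1$, and the $\widehat F_t$ are supported in a fixed compact set.
\item The function $R_t:=(\partial_t+\ii\tom(D))F_t$ satisfies $|R_t(\tx)|\le c_N\jap{x_1-x_2}^{-N}$ for every $N$, with $c_N$ independent of $t$ and $\tx$.
\item As $t\to\infty$, $\e^{\ii t\tom(D)}F_t$ converges weakly in $L^2(\R^{2d})$.
\end{enumerate}
The weak limit in \textup{(3)} is $F_+:=W^*\Psi$.
\end{lemma}

\begin{proof}
(1) Differentiability holds because $J^*=J^*\one_\Delta(U)$ and $\Delta$ is bounded. Let $M\subset\R^d$ be a closed ball about the origin that contains the momentum components of $\supp\widehat B_1$ and $\supp\widehat B_2$. The Fourier transform of $x\mapsto B_i(t,x)$ is supported in $M$, so $\supp\widehat F_t\subset M\times M$ by \eqref{F}.

(2) Choose a real $\omega_0\in C_0^\infty(\R^d)$ equal to $\omega$ near $M$. Then $\omega_0(D)$ is convolution with some $k\in\cS(\R^d)$. Define the almost local operators
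\[
A_i:=\partial_tB_i(t,0)|_{t=0}+\ii\int k(y)B_i(-y)\,dy ,
\]
so that $A_i(t,x)=(\partial_t+\ii\omega_0(D_x))B_i(t,x)$. By \eqref{transfer} and \eqref{adm1}, the vector $B_i^*\Omega$ lies in $\cH_m$ and has momentum in $M$. Hence
\[
A_i^*\Omega=\ii\big(H-\omega_0(P)\big)B_i^*\Omega=0 .
\]
By (1) we may replace $\omega$ by $\omega_0$ in the definition of $R_t$. This gives
\begin{align*}
R_t(\tx)&=(\Omega|A_2(t,x_2)B_1(t,x_1)\Psi)+(\Omega|B_2(t,x_2)A_1(t,x_1)\Psi)\\
&=(\Omega|[B_2(t,x_2),A_1(t,x_1)]\Psi),
\end{align*}
and the claim follows from \eqref{comm}.

(3) We have $\e^{\ii t\tom(D)}F_t=S_t^*\Psi$, and $S_t^*\to W^*$ weakly by Lemma~\ref{W}.
\end{proof}

\section{Free evolution with a source near the diagonal}\label{source}

This section uses no field theory. For a unit vector $e\in\R^d$ we write
\[
\ell(\tx):=e\cdot(x_1-x_2).
\]

\subsection{Waves emitted from the diagonal}

The following lemma says that, in time $s$, a wave emitted near the diagonal only reaches points with $\ell(\tx)$ near $s\,\ell(V)$.

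\begin{lemma}\label{emit}
Let $K_s$ and $V$ be as in Lemma~\ref{free}\textup{(2)}, and suppose that $|r(\tx)|\le c_N\jap{x_1-x_2}^{-N}$. Then
\[
|(K_s*r)(\tx)|\le C_Nc_N\jap s^{2d}\jap{\dist(\ell(\tx),s\,\ell(V))}^{-N},
\]
where $C_N$ does not depend on $r$, $s$ or $\tx$.
\end{lemma}

\begin{proof}
Put $\delta:=\dist(\ell(\tx),s\,\ell(V))$. For every $\tz$ we have $\delta\le|\ell(\tx-\tz)|+\sqrt2\dist(\tz,sV)$, and so $\jap\delta\le C\jap{\ell(\tx-\tz)}\jap{\dist(\tz,sV)}$. Also $|r(\tx-\tz)|\le c_N\jap{\ell(\tx-\tz)}^{-N}$. Lemma~\ref{free}(2), with exponent $N+2d+1$, now gives
\[
|K_s(\tz)\,r(\tx-\tz)|\le C_Nc_N\jap\delta^{-N}\jap{\dist(\tz,sV)}^{-2d-1}.
\]
The last factor has integral $O(\jap s^{2d})$, since $sV$ lies in a ball of radius $C|s|$.
\end{proof}

\subsection{From weak to strong convergence}

\begin{theorem}\label{key}
Let $(F_t)_{t\ge0}$ be any family with properties \textup{(1)--(3)} of Lemma~\ref{equation}, and let $F_+$ be the weak limit in \textup{(3)}. If $\tih\in C_0^\infty(\R^{2d})$ has support disjoint from $\{x_1=x_2\}$, then
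\[
\lim_{t\to\infty}\big\|\tih_t\big(F_t-\e^{-\ii t\tom(D)}F_+\big)\big\|_2=0 .
\]
\end{theorem}

\begin{proof}
Being a weak limit, $\widehat F_+$ is supported in the same compact set as the $\widehat F_t$. Subtracting $\e^{-\ii t\tom(D)}F_+$ from $F_t$ therefore preserves (1)--(3) and leaves $R_t$ unchanged. So we may assume that $F_+=0$.

For suitable $\rho,\eps>0$, the support of $\tih$ is covered by the $2d$ sets
\[
\Lambda=\{\tx:\ |\tx|\le\rho,\ \ell(\tx)\ge3\eps\},
\]
where $\pm e$ runs over the coordinate vectors. We fix one of them and show that $\|F_t\|_{L^2(t\Lambda)}\to0$. The volume of $t\Lambda$ is $O(t^{2d})$, so any term that is $O(t^{-\infty})$ uniformly on $t\Lambda$ can be discarded.

The open sets $\{\ell(\nabla\tom)>\eps\}$ and $\{\ell(\nabla\tom)<2\eps\}$ cover momentum space. Choose $\chi^+,\chi^-\in C_0^\infty(\R^{2d})$, supported in the first and the second set respectively, with $\chi^++\chi^-=1$ on the compact set from (1). Then $F_t=\chi^+(D)F_t+\chi^-(D)F_t$. Let $K_s^\pm$ be the kernels \eqref{kernel} of $\chi^\pm$, and choose compact neighbourhoods $V^\pm$ of $\nabla\tom(\supp\chi^\pm)$ such that
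\[
\ell\ge\eps\ \text{ on }V^+,\qquad\ell\le2\eps\ \text{ on }V^- .
\]
Apply the bounded linear functional $u\mapsto(K_t^\pm*u)(\tx)$ on $L^2$ to the identity $\partial_\tau(\e^{\ii\tau\tom(D)}F_\tau)=\e^{\ii\tau\tom(D)}R_\tau$, and integrate from $T\ge0$ to $t$. This gives Duhamel's formula
\begin{equation}\label{duhamel}
(\chi^\pm(D)F_t)(\tx)=\big(K_t^\pm*\e^{\ii T\tom(D)}F_T\big)(\tx)+\int_T^t(K^\pm_{t-\tau}*R_\tau)(\tx)\,d\tau .
\end{equation}

\emph{The fast part.} Take the upper sign and let $T\to\infty$, with $t$ and $\tx\in t\Lambda$ fixed. The first term on the right tends to zero by weak convergence. For $\tau\ge t$ and $v\in V^+$,
\[
\ell(\tx)-(t-\tau)\ell(v)\ge3\eps t+\eps(\tau-t)\ge\eps\tau .
\]
Hence Lemma~\ref{emit} gives, uniformly on $t\Lambda$ and for all large $N$,
\[
|(\chi^+(D)F_t)(\tx)|\le C_N\int_t^\infty\jap\tau^{2d-N}d\tau .
\]
This is $O(t^{-\infty})$.

\emph{The slow part.} Take the lower sign and $T=0$. For $\tx\in t\Lambda$, $0\le\tau\le t$ and $v\in V^-$,
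\begin{equation}\label{slow}
\ell(\tx)-(t-\tau)\ell(v)\ge3\eps t-2\eps(t-\tau)\ge\eps t .
\end{equation}
By Lemma~\ref{emit}, the integral in \eqref{duhamel} is $O(t^{-\infty})$ uniformly on $t\Lambda$. The remaining term is $K_t^-*F_0$. For $u\in\cS(\R^{2d})$, Lemma~\ref{emit} and \eqref{slow} with $\tau=0$ show that $\|K_t^-*u\|_{L^2(t\Lambda)}\to0$. Since $\|K_t^-*u\|_2\le\|\chi^-\|_\infty\|u\|_2$, the same holds for every $u\in L^2$, and in particular for $u=F_0$.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\section{Proof of Theorem~\ref{complete}}\label{ranges}

By Theorem~\ref{main}, it suffices to show that a vector $\Psi\in\one_\Delta(U)\cH_2^+$ orthogonal to all $\Ran Q^+_{2,\alpha}(\Delta)$ is zero. Write $\Psi=W_2^+\psi$, with $\psi$ a symmetric element of $\cH_m\otimes\cH_m$. Since $W_2^+$ is an isometric intertwiner, the spectral measure of $\psi$ with respect to the two energy-momenta is carried by
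\[
\Sigma:=\{(q_1,q_2)\in H_m\times H_m:\ q_1+q_2\in\Delta\}.
\]

Fix $(q_1,q_2)\in\Sigma$. Then $q_1\ne q_2$, because $2q_1$ lies on the boundary of $G_{2m}$ and $\Delta\subset G_{2m}$ is open. Choose open balls $O_i\subset\{E>0\}$ about $q_i$ so small that
\[
O_i\cap\Sp U\subset H_m,\qquad O_1+O_2\subset\Delta,
\]
and that their projections to momentum space have disjoint closures. Any $B_1,B_2\in\cL_0$ with $-\supp\widehat B_i\subset O_i$ then form a $\Delta$-admissible pair. Indeed, \eqref{adm1} and \eqref{adm2} are clear, and \eqref{adm3} holds because $\overline\Delta-O_1-O_2\subset\overline\Delta-\overline\Delta$.

Take $\widehat f_i\in C_0^\infty(\R^d)$ with disjoint supports, equal to $(2\pi)^{-d/2}$ on the projection of $O_i$. As $\nabla\omega$ is injective, there are $h_i\ge0$ in $C_0^\infty(\R^d)$ with disjoint supports, equal to $1$ on $\nabla\omega(\supp\widehat f_i)$. For $\alpha=(B_1,B_2,h_1,h_2)$, formula \eqref{formula} gives
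\[
0=(\Psi|Q^+_{2,\alpha}(\Delta)\Psi)=\big(W^*\Psi\,\big|\,\tih(\nabla\tom(D))W^*\Psi\big).
\]
Since $\tih\ge0$, it follows that $\tih(\nabla\tom(D))W^*\Psi=0$. The operator $\tih(\nabla\tom(D))$ is self-adjoint and fixes $f_1\otimes f_2$. Therefore, by \eqref{HRlimit},
\begin{equation}\label{orth}
0=(\Psi|W(f_1\otimes f_2))=\sqrt2\,(\psi|B_1^*\Omega\otimes B_2^*\Omega).
\end{equation}

Now let $A$ be a local operator and $\varphi\in C_0^\infty(O_i)$. Define $g\in\cS(\R^{1+d})$ by $\varphi(E,p)=\int\e^{\ii(Et-p\cdot x)}g(t,x)\,dt\,dx$, and set $B_i^*:=\int g(t,x)A(t,x)\,dt\,dx$. Then $B_i\in\cL_0$, $-\supp\widehat B_i\subset O_i$ and $B_i^*\Omega=\varphi(H,P)A\Omega$. By cyclicity of $\Omega$, these vectors are total in $\one_{O_i}(U)\cH$. Thus \eqref{orth} implies
\[
\big(\one_{O_1}(U)\otimes\one_{O_2}(U)\big)\psi=0 .
\]
Countably many of the sets $O_1\times O_2$ cover $\Sigma$, so $\psi=0$ and $\Psi=0$. \qed

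\end{document}
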